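\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\hK}{\widehat K}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Pinning zeros for arbitrary inter-arrival laws]{The zeros of the pinning partition function\\ for arbitrary inter-arrival laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomin and Greenblatt found the limit distribution of the complex zeros of the pinning partition function for a one parameter family of inter-arrival laws. We treat every aperiodic law. There is only one possible limit, an explicit probability with nowhere dense support. The zeros can depart from it only by entering certain components of the delocalized region, which we call lakes, subject to a balayage constraint. We deduce convergence for wide classes of laws, and for a small random perturbation of any law. Convergence is nevertheless false in general. Within a factor $1\pm\gep$ of any power law there is a law whose zeros have no limit and, along a subsequence, fill a disk. There are also laws for which every measure allowed by the constraint is a limit point. Finally, for power laws we find the distribution of the zeros on all intermediate scales around the critical point.
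\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model and what is known about its zeros}
Let $K$ be a probability on $\{1,2,\ldots\}$. Our only standing assumption is aperiodicity: the support of $K$ has greatest common divisor one. Let $\ell$ be the smallest point of the support, let $\hK(z):=\sum_nK(n)z^n$, and let $\tau_j$ be a sum of $j$ independent variables with law $K$. The pinning partition function with potential $h\in\C$ is $Z_{N,h}=P_N(e^h)$, where
\begin{equation}\label{eq:gf}
P_N(w):=\sum_{j\ge0}w^j\,\bP(\tau_j=N),\qquad \sum_{N\ge0}P_N(w)z^N=\frac1{1-w\hK(z)}.
\end{equation}
For large $N$ the polynomial $P_N$ is not constant, and its degree is at most $N/\ell$. We call $\mu_N$ the empirical probability of its zeros, counted with multiplicity.

Giacomin and Greenblatt \cite{GG} considered the power laws
\begin{equation}\label{eq:power}
K(n)\sim c\,n^{-1-\ga},\qquad K(1)>0,\qquad \ga\in(0,1),\ c>0,
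\end{equation}
and, among them, the laws $K_\ga$ defined by $\hK_\ga(z)=1-(1-z)^\ga$. Their main result \cite[Th.~1.7]{GG}, stated there in the variable $h$, is that for $K=K_\ga$ the sequence $(\mu_N)$ converges to a probability supported on a closed curve. In \cite[\S1.6.3]{GG} they ask what happens for other laws, and whether the zeros can fill a set with interior points, as they do for the random energy model \cite{De}. They also ask where the zeros with $N^{-\ga}\ll|h|\ll1$ lie. We address these three questions.

\subsection{The localized region and the lakes}
Let $R\in[1,\infty]$ be the radius of the largest disk centered at $0$ to which $\hK$ extends meromorphically. The \emph{localized region} is
\[
\cL:=\{w\in\C:\ w=1/\hK(z)\text{ for some }|z|<R\},
\]
and we set
\begin{equation}\label{eq:U}
U(w):=\begin{cases}-\log\min\{|z|:\ 1/\hK(z)=w\}&\text{if }w\in\cL,\\ -\log R&\text{otherwise.}\end{cases}
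\end{equation}
For $w\ne0$ the series in \eqref{eq:gf} has radius of convergence $e^{-U(w)}$. Indeed, this radius cannot exceed $R$, because $\hK$ is a rational function of the sum.

The set $\cL\cup\{\infty\}$ is open and connected in the Riemann sphere. Hence the components of the \emph{delocalized region} $\mathcal D:=\C\setminus\overline\cL$ are bounded and simply connected. A component of $\mathcal D$ that does not meet $(0,\infty)$ is called a \emph{lake}.

If $R=\infty$, then $\mathcal D$ is empty by Liouville's theorem. If $K$ has no exponential moment, then $R=1$ and $w\mapsto1/w$ identifies the lakes with the bounded components of $\C\setminus\hK(\cD)$, where $\D$ is the unit disk. The law $K_\ga$ has no lake, but lakes do occur under \eqref{eq:power}: see Section~\ref{sec:seeds}.

For $y$ in a lake, let $\omega_y$ be the harmonic measure of that lake seen from $y$. The \emph{balayage} of a finite positive measure $\nu$ on the union of the lakes is $\Bal\nu:=\int\omega_y\,\nu(\mathrm dy)$. A measure is \emph{symmetric} if it is invariant under complex conjugation.

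\subsection{The zeros: macroscopic limit}

\begin{theorem}\label{th:all}
For every aperiodic $K$ the function $U$ is subharmonic, and $\mu:=\frac{\ell}{2\pi}\Delta U$ is a probability with nowhere dense support. The sequence $(\mu_N)$ is tight and all its limit points belong to
\begin{equation}\label{eq:A}
\mathcal A(K):=\{\mu+\nu-\Bal\nu:\ \nu\ge0\text{ symmetric, carried by the lakes, }\Bal\nu\le\mu\}.
\end{equation}
If $(\mu_N)$ converges, its limit is $\mu$.
\end{theorem}

Convergence thus amounts to the lakes receiving no mass. Here are conditions that ensure it.

\begin{theorem}\label{th:conv}
We have $\mu_N\to\mu$, and $\frac1N\log|P_N|\to U$ in $L^1_{\rm loc}(\C)$, in each of the following cases.
\begin{enumerate}
\item There is no lake. More generally, no lake has a harmonic measure bounded by a multiple of $\mu$.
\item For some $r\in[1,\infty)$ we have $K(n+1)/K(n)\to1/r$ and $\bP(\tau_2=n)/K(n)\to2\hK(r)<\infty$.
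\item $K$ has no exponential moment and $\hK$ has at most countably many singular points on the unit circle.
\end{enumerate}
\end{theorem}

Case (2) contains all subexponential sequences, and so all regularly varying ones. Case (3) allows oscillating tails such as $K(n)\propto(2+\cos n)\,n^{-1-\ga}$. Case (1) asks nothing of the tail. It gives, for example, the following direct extension of \cite[Th.~1.7]{GG}; note that $nK_\ga(n)$ is decreasing.

\begin{cor}\label{th:mono}
If $K$ has no exponential moment and $nK(n)$ is non increasing, then $\theta\mapsto1/\hK(e^{i\theta})$ is a Jordan curve, and $\mu_N$ converges to the image under this map of the uniform probability on $[0,2\pi)$.
\end{cor}

A small amount of noise removes the need for any hypothesis.

\begin{theorem}\label{th:random}
Let $K$ be aperiodic, let $\gep\in(0,1)$ and let $(Y_n)$ be independent and uniform on $[1-\gep,1+\gep]$. For the random law proportional to $Y_nK(n)$, the L\'evy--Prokhorov distance between $\mu_N$ and $\mu$ tends to zero in probability. It does so almost surely if $K(n)^{1/n}$ converges.
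\end{theorem}

\subsection{The zeros: failure of the macroscopic limit}
These results suggest that $\mu_N\to\mu$ for every law. This is false, even arbitrarily close to $K_\ga$.

\begin{theorem}\label{th:unstable}
Let $K_0$ satisfy \eqref{eq:power} and let $\gep>0$. There is a law $K$ with
\[
(1-\gep)K_0(n)\le K(n)\le(1+\gep)K_0(n)\quad\text{for every }n
\]
for which $(\mu_N)$ does not converge. In fact, there are a closed disk $D$ and $m_0>0$ such that every positive measure on $D$ of mass at most $m_0$ is the restriction to $D$ of a limit point of $(\mu_N)$.
\end{theorem}

So the factor $1+o(1)$ implicit in \eqref{eq:power} gives convergence, and it cannot be relaxed to $1\pm\gep$. Moreover, the limit of the whole sequence never has a support with interior points, but along a subsequence a positive fraction of the zeros can be spread uniformly over a disk.

The next result shows that the set $\mathcal A(K)$ in Theorem~\ref{th:all} cannot be reduced in general.

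\begin{theorem}\label{th:exact}
Let $\ga\in(0,1)$ and $\gep>0$. There are $c>0$ and a law $K$, with $K(1)>0$ and $|n^{1+\ga}K(n)/c-1|\le\gep$ for large $n$, such that $\mathcal A(K)$ is infinite dimensional and the set of limit points of $(\mu_N)$ is exactly $\mathcal A(K)$.
\end{theorem}

\subsection{The zeros: intermediate scales}
Under \eqref{eq:power} the limit law also holds locally around the critical point $h=0$. We normalize $c$ as in \cite{GG}, so that $K(n)\sim K_\ga(n)$.

\begin{theorem}\label{th:meso}
Assume \eqref{eq:power} with this normalization. Let $r_N\to0$ and $s_N:=Nr_N^{1/\ga}\to\infty$. Then
\[
\frac1{s_N}\sum_{h:\,Z_{N,h}=0}\delta_{h/r_N}
\]
converges vaguely to the measure on the two rays $e^{\pm i\ga\pi/2}[0,\infty)$ that gives mass $t^{1/\ga}/(2\pi)$ to the initial segment of length $t$ of each ray. A compact set disjoint from the rays contains none of the points $h/r_N$ for large $N$.
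\end{theorem}

In particular, every sequence of zeros with $N^{-\ga}\ll|h_N|\ll1$ satisfies $|\arg h_N|\to\ga\pi/2$. This is the angle predicted in \cite{KM} on the basis of \cite{IPZ}, and expected on these scales in \cite{GG}. The condition $s_N\to\infty$ cannot be dropped \cite[Th.~1.10]{GG}.

\subsection{Tools, earlier work and organization}
\subsubsection{Where the arguments come from}
If $K(1)>0$, then $P_N(w)=wF_N'(w)/N$, where $F_N$ is the Faber polynomial generated by $1/\hK(1/z)$. The function $U$ and the treatment of $\cL$ go back to the work of Ullman \cite{Ul} and of Kuijlaars and Saff \cite{KS} on Faber polynomials. See \cite{Oh} for their derivatives, and \cite{So} for the related Beraha--Kahane--Weiss theorem. That theory gives convergence when $\mathcal D$ is empty, and convergence of a subsequence when $\mathcal D$ is connected. Here the positivity of $K$ controls, along the whole sequence, every component that is not a lake.

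Describing limit points by balayage is an idea of Mhaskar and Saff \cite{MS}, and Theorem~\ref{th:conv}(1) is in the spirit of \cite{SS}. Theorem~\ref{th:conv}(2) rests on the theorem of Chover, Ney and Wainger \cite{CNW}, whose Banach algebra method we also use for Theorem~\ref{th:meso}.

Faber polynomials with exceptional subsequences are known, for instance for lemniscates \cite{MD}. The difficulty in Theorems~\ref{th:unstable} and~\ref{th:exact} is to prescribe a positive fraction of the zeros while changing each $K(n)$ by a small \emph{relative} amount. This is possible because $\hK(\D)$ surrounds a lake. Cauchy's formula on a loop around the lake then lets a small change of $K(n)$, for $n$ near $N$, cancel inside the lake the contribution of the singularity at $z=1$. Duality and a fixed point argument make the cancellation exact.

We do not obtain a necessary and sufficient condition on the coefficients of a given law for $(\mu_N)$ to converge.

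\subsubsection{Organization and notation}
Theorem~\ref{th:all} is proved in Section~\ref{sec:pot}, and the convergence results in Section~\ref{sec:conv}. Section~\ref{sec:steer} contains the main construction, which is applied in Section~\ref{sec:seeds}. Theorem~\ref{th:meso} is proved in Section~\ref{sec:meso}. We write $[z^n]g$ for a Taylor coefficient at $0$, $E^*$ for the complex conjugate of a set $E$, and $t_\pm$ for $\max(\pm t,0)$. The constants $C,c>0$ may change from line to line.

\section{Potential theory and the limit points}\label{sec:pot}

We use the following compactness theorem \cite[Th.~4.1.9]{Ho}. Let $(u_N)$ be subharmonic on a domain, locally uniformly bounded above, and bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along it, $\limsup u_N=u$ almost everywhere, and
\begin{equation}\label{eq:hartogs}
\limsup_N\,\sup_Eu_N\le\sup_Eu\quad\text{for every compact }E.
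\end{equation}

Set $u_N:=\frac1N\log|P_N|$. Then $u_N\le(\log|w|)_+$, and $\limsup_Nu_N(w)=U(w)$ for $w\neq0$. For $w>0$ we have $P_{N+M}(w)\ge P_N(w)P_M(w)$, with $P_N(w)>0$ for large $N$. Hence
\begin{equation}\label{eq:fekete}
\lim_Nu_N(w)=U(w)>-\infty\quad\text{for }w>0.
\end{equation}
The function $e^{-U}$ is upper semicontinuous by the open mapping theorem and lower semicontinuous by compactness. So $U:\C\to[-\infty,\infty)$ is continuous.

\begin{lemma}\label{th:L}
There is an open set $\cL_0\subset\cL$, of full measure in $\cL$, on which $U$ is harmonic and $u_N\to U$ pointwise.
\end{lemma}

\begin{proof}
Let $\cL_0$ be the set of $w\in\cL\setminus\{0\}$ for which $w\hK(z)=1$ has exactly one solution $z(w)$ of minimal modulus, and this solution is simple. By Rouch\'e's theorem $\cL_0$ is open and $z(\cdot)$ is holomorphic on it. The residue theorem gives $P_N(w)\sim z(w)^{-N-1}/(w\hK'(z(w)))$ on $\cL_0$.

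Now let $w_0\in\cL\setminus\{0\}$. Choose $r\in(e^{-U(w_0)},R)$ such that $w_0\hK\ne1$ on $|z|=r$. For $w$ in a small punctured disk around $w_0$, the solutions in $|z|<r$ are simple, and locally they are distinct non constant holomorphic functions $z_1(w),\ldots,z_d(w)$. Suppose that $|z_i|=|z_j|$ on a set of positive measure. Then $z_i=\lambda z_j$ for a constant $\lambda$ of modulus one, so $\hK(\lambda z)=\hK(z)$ identically. Thus $\lambda^n=1$ on the support of $K$, which forces $\lambda=1$ and $i=j$. Therefore almost every $w$ near $w_0$ is in $\cL_0$.
\end{proof}

If $w$ and $y$ are in the same lake, let $g(w,y)$ be the Green function of that lake. Otherwise let $g(w,y)=0$. Write $G\nu:=\int g(\cdot,y)\,\nu(\mathrm dy)$. Lakes are simply connected, hence regular, so \cite[Ch.~II.4]{ST}
\begin{equation}\label{eq:green}
g(w,y)=\int\log|x-y|\,\omega_w(\mathrm dx)-\log|w-y|\quad\text{for $w$ in a lake and }y\in\C.
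\end{equation}
Integrating in $w$ against $\nu$ shows that $\frac1{2\pi}\Delta G\nu=\Bal\nu-\nu$.

\begin{proposition}\label{th:sub}
Every infinite set of positive integers has an infinite subset $S$ along which $(u_N)$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$. For any such $S$ there is $\nu$ as in \eqref{eq:A} such that
\[
u=U-\ell^{-1}G\nu\qquad\text{and}\qquad\lim_{N\in S}\mu_N=\mu+\nu-\Bal\nu.
\]
If a lake contains a point $w$ with $\limsup_{N\in S}u_N(w)\ge-\log R$, then $\nu$ does not charge that lake.
\end{proposition}

\begin{proof}
The existence of $S$ follows from \eqref{eq:fekete}. We have $u\le U$ almost everywhere and, by Lemma~\ref{th:L}, $u=U$ almost everywhere in $\cL$. Averaging over small disks removes the exceptional sets. Upper semicontinuity of $u$ then gives $u=U$ on $\overline\cL$. In particular $U=\max(u,-\log R)$ is subharmonic. Since $U(w)=\ell^{-1}\log|w|+O(1)$ at infinity, $\mu$ is a probability. So is $\mu':=\frac\ell{2\pi}\Delta u$.

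The measures $\frac\ell{2\pi}\Delta u_N=(\ell\deg P_N/N)\,\mu_N$ have mass at most one and converge vaguely to the probability $\mu'$ along $S$. Hence $\mu_N\to\mu'$ weakly along $S$.

On a component of $\mathcal D$ we have $u\le U=-\log R$. If $\limsup_{N\in S}u_N\ge-\log R$ at one of its points, then \eqref{eq:hartogs} and the maximum principle give $u=U$ on the component. This proves the last assertion. By \eqref{eq:fekete}, it also shows that $u=U$ outside the lakes.

Let $\nu$ be the restriction of $\mu'$ to the lakes. It is symmetric because $P_N$ has real coefficients. The Riesz decomposition of $u$ on a large disk and \eqref{eq:green} give, for $w$ in a lake,
\[
u(w)=\int u\,\mathrm d\omega_w-\ell^{-1}G\nu(w)=U(w)-\ell^{-1}G\nu(w).
\]
Thus $u=U-\ell^{-1}G\nu$ on $\C$, and $\mu'=\mu+\nu-\Bal\nu$. Since $\mu'\ge0$ and $\Bal\nu$ does not charge the lakes, $\Bal\nu\le\mu$.
\end{proof}

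\begin{proof}[Proof of Theorem~\ref{th:all}]
The support of $\mu$ avoids the dense open set $\cL_0\cup\mathcal D$. If $(\mu_N)$ converges, then $\nu$ does not depend on $S$, so the whole sequence $(u_N)$ converges to $u$. In that case $u=\limsup_Nu_N=U$ almost everywhere, and the limit is $\mu$. The remaining claims were established in Proposition~\ref{th:sub} and its proof.
\end{proof}

\section{When the lakes receive no mass}\label{sec:conv}

For a power series $f$ with $f(0)=0$ and for $x\ne0$, set
\begin{equation}\label{eq:CN}
C_N^f(x):=[z^N]\,\frac1{x-f(z)}.
\end{equation}
If $\hK=f/f(1)$, then $P_N(w)=xC^f_N(x)$ with $x=f(1)/w$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We show that $\nu=0$ in Proposition~\ref{th:sub}.

(1) If $\nu$ charges the lake containing $y$, then Harnack's inequality gives $\omega_y\le C\Bal\nu\le C\mu$.

(2) Here $R=r$. Under these hypotheses \cite[Th.~1]{CNW} states that $[z^N](\phi\circ\hK)/K(N)\to\phi'(\hK(r))$ whenever $\phi$ is holomorphic near $\hK(r\cD)$. If $w$ is in a lake we may take $\phi(x)=1/(1-wx)$. Then $P_N(w)\sim K(N)w/(1-w\hK(r))^2$, so $u_N(w)\to-\log R$.

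(3) Let $\Sigma$ be the set of singular points and write $C_N$ for $C_N^{\hK}$. Suppose that $\nu\ne0$. By \eqref{eq:hartogs} there is a closed disk $B$, disjoint from $\hK(\cD)$, on which $|C_N|\le e^{-cN}$ for large $N\in S$. The compact set $\hK(\Sigma)$ is countable, so there is a bounded domain $W\supset B\cup\{2\}$ whose closure avoids it. Choose a closed neighborhood $I\subset\partial\D$ of $\Sigma$ with $\hK(I)\cap\overline W=\emptyset$. Choose also a smooth $\chi\ge0$ on $\partial\D$ that vanishes near $\Sigma$ and equals $1$ outside $I$.

For small $t>0$ and $x\in B\cup\{2\}$, Cauchy's formula for $C_N(x)$ may be taken on the contour $\{\zeta e^{t\chi(\zeta)}:\zeta\in\partial\D\}$. The part $\zeta\notin I$ contributes $O(e^{-tN})$. The part $\zeta\in I$ defines a holomorphic function of $x\in W$, bounded uniformly in $N$. Along $S$ this function is exponentially small on $B$, hence also at $x=2$ by the two constants theorem. So $P_N(1/2)$ is exponentially small along $S$. This contradicts \eqref{eq:fekete}, since $U(1/2)=0$.
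\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:mono}]
We use a classical univalence argument. With $a_n:=nK(n)$, the function $(1-z)\hK'(z)=a_1-\sum_n(a_n-a_{n+1})z^n$ has positive real part in $\D$. It is the derivative of $\hK$ with respect to $s=-\log(1-z)$. As $z$ ranges over $\cD\setminus\{1\}$, the variable $s$ ranges over the strictly convex set $\{|\Im s|<\pi/2,\ \Re s\ge-\log(2\cos\Im s)\}$. Integration along segments shows that $\hK$ is injective on $\cD\setminus\{1\}$. Also, $\hK(z)=1$ only for $z=1$.

So $\cL$ is the exterior of a Jordan curve, there is no lake, and $U$ is the Green function of $\cL$ with pole at infinity. Hence $\mu$ is the harmonic measure seen from infinity, which is the stated image measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Let $\lambda:=\limsup K(n)^{1/n}$. The random law has $R\ge1/\lambda$, so we may assume $\lambda>0$. Set $p_N(w):=[z^N](1-w\sum_nY_nK(n)z^n)^{-1}$. This is its partition function, up to a dilation of $w$ that does not depend on $N$. By Proposition~\ref{th:sub}, $\mu_N\to\mu$ along any sequence on which
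\begin{equation}\label{eq:dense}
(\lambda-|p_N(w)|^{1/N})_+\longrightarrow0
\end{equation}
for all $w$ in a countable dense set. It is therefore enough to prove \eqref{eq:dense} for fixed $w\ne0$, in probability or almost surely as the case may be.

Given the other variables, $p_N(w)$ is an affine function of $Y_N$ with slope $wK(N)$. If $K(N)>0$, the event $|p_N(w)|\le K(N)/N^2$ thus has probability $O(N^{-2})$. The Borel--Cantelli lemma gives the almost sure statement.

In general, fix $n$ with $K(n)>0$. Order the monomials in the variables $(Y_j)$ lexicographically, with $Y_n$ first. Let $c_N$ and $d_N$ be the coefficient and the degree of the leading monomial of $p_N(w)$. By aperiodicity this monomial is $Y_n^{N/n+O(1)}$ times boundedly many variables of bounded index. Hence $d_N\sim N/n$ and $\liminf|c_N|^{1/N}\ge(|w|K(n))^{1/n}$.

Let $C_0:=\sup_{z\in\C}\mathbb E|Y_1-z|^{-1/2}<\infty$. By H\"older's inequality, a monic polynomial $q$ of degree $d\le d_N$ satisfies $\mathbb E|q(Y_1)|^{-1/(2d_N)}\le C_0^{d/d_N}$. Applying this to one variable after another gives $\mathbb E|p_N(w)/c_N|^{-1/(2d_N)}\le C_0$. Markov's inequality now yields, for $t>0$,
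\[
\limsup_N\mathbb P\Big(|p_N(w)|^{1/N}\le\big(t^2|w|K(n)/2\big)^{1/n}\Big)\le C_0t.
\]
Let $n\to\infty$ with $K(n)^{1/n}\to\lambda$, and then let $t\to0$.
\end{proof}

\section{Prescribing the zeros in a lake}\label{sec:steer}

\subsection{Seeds and their lakes}
Fix $\ga\in(0,1)$ and set $\gamma:=\ga/2$. A \emph{seed} is a function $f_0=A\hK_\ga+g_0$ together with an open disk $B$. Here $A>0$, $g_0$ is holomorphic near $\cD$, the coefficients of $f_0$ are non negative, $f_0(0)=0$ and $f_0'(0)>0$. Denoting by $y_0$ the center of $B$, we require that
\begin{itemize}
\item[(S1)] $f_0'\ne0$ on $\partial\D\setminus\{1\}$;
\item[(S2)] $y_0\notin f_0(\cD)$ and $\partial B\subset f_0(\D)$;
\item[(S3)] $\kappa:=4\,\mathrm{radius}(B)/|f_0(1)-y_0|\le1/4$.
\end{itemize}
Let $V$ be the closed disk with center $f_0(1)$ and radius $|f_0(1)-y_0|/4$. If $\psi$ is rational, vanishes at infinity and has all its poles in $B\cup B^*$, then Cauchy's formula on $\partial(B\cup B^*)$ gives
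\begin{equation}\label{eq:loop}
\sup_V|\psi|\le\kappa\sup_{\partial B\cup\partial B^*}|\psi|,\qquad\sup_V|\psi'|\le C\sup_{\partial B\cup\partial B^*}|\psi|.
\end{equation}

Let $\cF$ be the set of $f=f_0+\sum_{n\ge1}e_nz^n$ with real $e_n$ and $\sum_nn^{1+\gamma}|e_n|\le\eta$. Let $T:=\{\zeta\in\partial\D:|\zeta-1|\ge\delta_0\}$. For small $\delta_0$ and $\eta$ the following hold, uniformly in $f\in\cF$.
\begin{itemize}
\item $y_0\notin X_f:=f(\cD)$, and $\partial B\cup\partial B^*\subset f(r\D)$ for a fixed $r<1$ (Rouch\'e's theorem).
\item $f(\partial\D\setminus T)$ lies in the disk concentric with $V$ and of half its radius.
\item $|f'|\ge c$ on $T$, and $f'$ is bounded and $\gamma$-H\"older on $\{z\in\cD:|z-1|\ge\delta_0/2\}$.
\end{itemize}
Let $\Lambda_f$ be the union of the components of $\C\setminus X_f$ that contain $y_0$ or $\overline{y_0}$. Then $\Lambda_f\subset B\cup B^*$ and $\partial\Lambda_f\subset f(T)$.

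In this section and the next we use the variable $x=f(1)/w$. For the law with $\hK=f/f(1)$, the set $\Lambda_f$ is then a lake or a pair of conjugate lakes. Green functions and balayage are preserved by this change of variable.

For a positive measure $\nu$ with compact support in $\Lambda_f$, let $v=G_f\nu$ be its Green potential, extended by zero. Off the support of $\nu$, the function $v$ is continuous and subharmonic. For $\zeta\in T$ we use the local coordinate $\xi$ given by
\[
x=f(\zeta)+\zeta f'(\zeta)\,\xi,\qquad v_\zeta(\xi):=v(x).
\]
We say that $\nu$ has \emph{slope at most $b$} if $v_\zeta(\xi)\le b(\Re\xi)_++o(|\xi|)$ as $\xi\to0$, for each $\zeta\in T$. The aim of this section is the following result.

\begin{proposition}\label{th:main}
For every seed and every small $\eta>0$ there is $f\in\cF$ such that
\[
|[z^n](f-f_0)|\le2\kappa\,[z^n]f_0\quad\text{for all }n,
\]
and such that the law with $\hK=f/f(1)$ has the following property. The set $\mathcal N$ of restrictions to $\Lambda_f$ of limit points of $(\mu_N)$ is closed under vague convergence in $\Lambda_f$. It contains every symmetric measure with compact support in $\Lambda_f$ and slope at most $b$, for any $b<1$.
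\end{proposition}

\subsection{Green potentials near the boundary of the lake}

\begin{lemma}\label{th:barrier}
There are $J,C_1,\rho_0>0$ such that the following hold for $f\in\cF$ and $\zeta\in T$.
\begin{enumerate}
\item If $|\xi|\le\rho_0$ and $\Re\xi\le-J|\xi|^{1+\gamma}$, then $x\in X_f$.
\item Let $\rho\le\rho_0$ and $b,\gep\ge0$. Suppose that the disk $|\xi|\le\rho$ avoids the support of $\nu$, and that $v_\zeta\le b(\Re\xi)_++\gep\rho$ on its boundary. Then, in this disk,
\[
v_\zeta(\xi)\le b(\Re\xi)_++C_1(\gep+b\rho^\gamma)\big((\Re\xi)_++\rho^{-\gamma}|\xi|^{1+\gamma}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For small $s$ with $|1+s|\le1$, the point $f(\zeta(1+s))$ has coordinate $s+E(s)$, where $|E(s)|\le C|s|^{1+\gamma}$. Let $\xi\neq0$ be as stated and consider the disk $|s-\xi|\le\frac J2|\xi|^{1+\gamma}$. On it $|s|\le2|\xi|$ and $\Re s\le-\frac J2|\xi|^{1+\gamma}$. For large $J$ this gives $|1+s|<1$ and $|E(s)|<\frac J2|\xi|^{1+\gamma}$. By Rouch\'e's theorem the disk contains a solution of $s+E(s)=\xi$.

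(2) Fix $\theta\in(\frac\pi{2(1+\gamma)},\frac\pi2)$. Set $M:=2/\cos\theta$, $c_0:=-\frac12\cos((1+\gamma)\theta)>0$ and
\[
W:=\{|\xi|<\rho:\ \Re\xi>-J|\xi|^{1+\gamma}\},\qquad\beta(\xi):=\Re\big(M\xi-\rho^{-\gamma}\xi^{1+\gamma}\big).
\]
If $\rho_0$ is small, then $|\arg\xi|\le\pi/(1+\gamma)$ on $W$, so $\beta$ is harmonic there. Where $|\arg\xi|\le\theta$ we have $\beta\ge|\xi|$. On the rest of $W$ we have $\beta\ge(2c_0\rho^{-\gamma}-MJ)|\xi|^{1+\gamma}$. So $\beta\ge c_0\rho^{-\gamma}|\xi|^{1+\gamma}$ on $\overline W$ for small $\rho_0$. It follows that on $\overline W$
\[
b\Re\xi+c_0^{-1}(\gep+bJ\rho^\gamma)\beta(\xi)\ge b(\Re\xi)_++\gep\rho^{-\gamma}|\xi|^{1+\gamma}.
\]
By (1) and the hypothesis, the right side dominates $v_\zeta$ on $\partial W$. By the maximum principle, the left side dominates $v_\zeta$ in $W$. On the rest of the open disk $v_\zeta=0$.
\end{proof}

Suppose that the support of $\nu$ is at distance at least $d$ from $X_f$. Comparison with the Green function of a large disk gives $v\le C_d\,\nu(\C)$ within distance $d/2$ of $X_f$. Lemma~\ref{th:barrier} with $b=0$ then shows that, uniformly in $f\in\cF$,
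\begin{equation}\label{eq:lip}
\begin{gathered}
\nu\text{ has slope at most }C_d\,\nu(\C),\\
v(x)\le C_d\,\nu(\C)\dist(x,X_f)\quad\text{if }\dist(x,X_f)\le d/2.
\end{gathered}
\end{equation}

\begin{lemma}\label{th:stable}
Let $f_k,f\in\cF$ with $f_k-f\to0$ in $C^1(\cD)$. Let $\nu$ have finite support in $\Lambda_f$ and slope at most $b_0<b$. Then for large $k$ the support lies in $\Lambda_{f_k}$, and $v^k:=G_{f_k}\nu\le G_f\nu+o(1)$ uniformly. Moreover there is $\rho>0$ such that for large $k$, in the coordinates attached to $f_k$,
\[
v^k_\zeta(\xi)\le b|\xi|\quad\text{for all }\zeta\in T,\ |\xi|\le\rho.
\]
\end{lemma}

\begin{proof}
Each atom is joined to $y_0$ or $\overline{y_0}$ by a path in $\Lambda_f$. For large $k$ these paths stay at a distance from $X_{f_k}$ that is bounded below. By \eqref{eq:lip}, $v^k=o(1)$ uniformly on $X_f$. With $v=G_f\nu$, the difference $v^k-v$ extends subharmonically to $\C\setminus X_f$ and vanishes near infinity. Hence $v^k\le v+o(1)$ everywhere.

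Fix $\gep>0$ with $b_0+4C_1\gep\le b$. For $\zeta\in T$ choose a small $\rho_\zeta$ such that $b_0\rho_\zeta^\gamma\le\gep$ and $v_\zeta\le b_0(\Re\xi)_++\gep\rho_\zeta/2$ on $|\xi|=\rho_\zeta$. Since $v$ is continuous, $v^k_{\zeta'}\le b_0(\Re\xi)_++\gep\rho_\zeta$ on this circle for $\zeta'$ near $\zeta$ and large $k$. Lemma~\ref{th:barrier} gives $v^k_{\zeta'}\le b|\xi|$ inside the circle. We conclude by compactness of $T$.
\end{proof}

\subsection{One system size}

\begin{lemma}\label{th:step}
Let $f\in\cF$ be such that $f-f_0$ is a polynomial. Let $\nu=\sum_jt_j\delta_{y_j}$ be symmetric, with finite support in $\Lambda_f\setminus\{y_0,\overline{y_0}\}$. Assume that for some $b<1$ and $\rho>0$ the potential $v=G_f\nu$ satisfies
\begin{equation}\label{eq:star}
v_\zeta(\xi)\le b|\xi|\quad\text{for all }\zeta\in T,\ |\xi|\le\rho.
\end{equation}
Let $s>0$. There are $\delta,c>0$ such that for every large $N$ we can find real numbers $a_m$, $0\le m\le L:=\lfloor(1-\delta)N\rfloor$, with
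\[
|a_m|\le\pi_m:=\kappa AK_\ga(N)r^m+e^{-cN},
\]
for which $\tilde f:=f+\sum_ma_mz^{N-m}$ has the following properties. The function $C_N^{\tilde f}$ of \eqref{eq:CN} vanishes to order at least $\lfloor Nt_j\rfloor$ at each atom $y_j$, and $|C_N^{\tilde f}(y_0)|=e^{-N(v(y_0)+s)}$.
\end{lemma}

\begin{proof}
Consider the rational functions whose only poles on the Riemann sphere are at the atoms $y_j$, of order at most $\lfloor Nt_j\rfloor$, and at $y_0$ and $\overline{y_0}$, of order at most one. Let $\mathcal R$ be the real vector space of those that have real coefficients and vanish at $0$. For $\phi\in\mathcal R$ set
\[
\|\phi\|:=\sup_{X_f}|\phi'|,\qquad q_m(\phi):=[z^m](\phi'\circ f),\qquad\lambda(\phi):=e^{-N(v(y_0)+s)}\sum_{y\in\{y_0,\overline{y_0}\}}\operatorname{Res}_y\phi.
\]
We will choose $(a_m)$ so that
\begin{equation}\label{eq:goal}
[z^N](\phi\circ\tilde f)=\lambda(\phi)\quad\text{for all }\phi\in\mathcal R.
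\end{equation}
Both sides are linear and vanish on constants, so \eqref{eq:goal} extends to all complex rational functions with such poles. Taking $\phi(x)=(y_j-x)^{-k}$ with $1\le k\le\lfloor Nt_j\rfloor$, and $\phi(x)=(y_0-x)^{-1}$, then proves the lemma. The constants below depend neither on $N$ nor on $\phi$.

\emph{Step 1: growth of $\phi$.} Integration along the images of the radii gives $\sup_{X_f}|\phi|\le C\|\phi\|$. Let $v_0$ be the Green potential of the counting measure on $\{y_0,\overline{y_0}\}$. The maximum principle in each component of the complement of $X_f$ gives the Bernstein--Walsh type bound
\begin{equation}\label{eq:BW}
|\phi|\le C\|\phi\|\,e^{Nv+v_0}\quad\text{on }\C.
\end{equation}
Let $x\to y_0$ in \eqref{eq:BW}, and use \eqref{eq:lip} with Cauchy's estimates on disks of radius $1/N$. We obtain
\begin{equation}\label{eq:markov}
|\lambda(\phi)|\le Ce^{-sN}\|\phi\|,\qquad\sup_{X_f}|\phi^{(k)}|\le C_kN^k\|\phi\|.
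\end{equation}

\emph{Step 2: coefficients.} Fix $\delta>0$ with $b<1-2\delta$, and then a small $t>0$. The function $f$ is holomorphic in the disk $|z|<e^t$ slit along $[1,e^t)$, continuous up to the boundary, and stays away from the poles of $\phi$. For $\zeta\in T$ the point $f(e^t\zeta)$ has coordinate $\xi=t+O(t^2)$. So \eqref{eq:star} gives $v\le(1-2\delta)t+O(1/N)$ within distance $1/N$ of this point. For $\zeta\notin T$ that neighborhood of $f(e^t\zeta)$ lies in $V$, where $v=0$. By \eqref{eq:BW} and Cauchy's estimate,
\[
|\phi\circ f|+|\phi'\circ f|\le CNe^{(1-2\delta)tN}\|\phi\|\quad\text{on }|z|=e^t.
\]
At a point $\sigma$ of the slit, the two boundary values of $f$ lie in $V$ and differ by $2iA\sin(\pi\ga)(\sigma-1)^\ga$. Moreover
\[
K_\ga(m)=\frac{\sin(\pi\ga)}\pi\int_1^\infty(\sigma-1)^\ga\sigma^{-m-1}\,\mathrm d\sigma.
\]
Cauchy's formula on the slit disk therefore gives, for $\psi\in\{\phi,\phi'\}$ and $m\ge1$,
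\begin{equation}\label{eq:coef}
|[z^m](\psi\circ f)|\le AK_\ga(m)\sup_V|\psi'|+CNe^{((1-2\delta)N-m)t}\|\phi\|.
\end{equation}

Take first $\psi=\phi'$. By \eqref{eq:loop}, $\sup_V|\phi''|\le C\|\phi\|$, so $\sum_{m>L}|q_m|\le\|\phi\|/2$ for large $N$. Since $\|\phi\|\le\sum_m|q_m|$, we get
\begin{equation}\label{eq:norm}
\|\phi\|\le2\sum_{m\le L}|q_m|.
\end{equation}
Next take $\psi=\phi$ and $m=N$. By \eqref{eq:loop} and the choice of $r$, we have $\sup_V|\phi'|\le\kappa\sum_mr^m|q_m|$. With $c:=\frac12\min(s,\delta t,\delta|\log r|)$ this yields
\begin{equation}\label{eq:linear}
|[z^N](\phi\circ f)|\le\kappa AK_\ga(N)\sum_{m\le L}r^m|q_m|+CNe^{-2cN}\|\phi\|.
\end{equation}

\emph{Step 3: the nonlinear terms.} Let $\Pi:=\prod_{m\le L}[-\pi_m,\pi_m]$. For $a\in\Pi$ set $D_a:=\sum_ma_mz^{N-m}$. All the exponents in $D_a$ are at least $\delta N$, so
\begin{equation}\label{eq:taylor}
[z^N]\,\phi\circ(f+D_a)=[z^N](\phi\circ f)+\sum_{m\le L}a_mq_m(\phi)+Q_a(\phi),
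\end{equation}
where
\[
Q_a(\phi):=\sum_{2\le k\le1/\delta}\frac1{k!}\,[z^N]\big((\phi^{(k)}\circ f)\,D_a^k\big).
\]
Only exponents $N-m\le N-\delta N$ can contribute to $Q_a$. For these $m\ge\delta N$, hence $|a_m|\le2e^{-cN}$. By \eqref{eq:markov}, $|Q_a(\phi)|\le CN^4e^{-2cN}\|\phi\|$ uniformly in $a\in\Pi$.

\emph{Step 4: duality and fixed point.} Let $\Phi_a(\phi):=\lambda(\phi)-[z^N](\phi\circ f)-Q_a(\phi)$, a real linear form on $\mathcal R$. By Step 3, \eqref{eq:markov}, \eqref{eq:norm} and \eqref{eq:linear}, for large $N$ we have
\[
|\Phi_a(\phi)|\le\sum_{m\le L}\pi_m|q_m(\phi)|\quad\text{for all }a\in\Pi,\ \phi\in\mathcal R.
\]
By the Hahn--Banach theorem, the set of $a'\in\Pi$ with $\Phi_a=\sum_ma'_mq_m$ on $\mathcal R$ is not empty. This set is convex, and the correspondence that assigns it to $a$ has a closed graph. Kakutani's theorem gives $a\in\Pi$ with $\Phi_a=\sum_ma_mq_m$. By \eqref{eq:taylor}, this is \eqref{eq:goal}.
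\end{proof}

\subsection{Infinitely many sizes: proof of Proposition~\ref{th:main}}
Consider the symmetric measures with finitely many atoms, of rational masses, placed at rational points other than $y_0$ and $\overline{y_0}$. Let $(\nu_k)_{k\ge1}$ list each of them infinitely often. Start with $f_1:=f_0$ and $N_0:=1$.

Suppose that $\nu_k$ is supported in $\Lambda_{f_k}$ and satisfies \eqref{eq:star} for $f_k$, with some $b<1$ and $\rho>0$. We then apply Lemma~\ref{th:step} with $s=1/k$ and $N=N_k$, and we set $f_{k+1}:=\tilde f$. We take $N_k$ so large that
\[
\delta N_k>N_{k-1},\qquad N_k^{1+\gamma}\sum_m\pi_m\le2^{-k}\eta,\qquad\pi_m\le2\kappa\,[z^{N_k-m}]f_0\ \text{ for all }m\le L.
\]
This is possible because $\gamma<\ga$, $[z^n]f_0\sim AK_\ga(n)$, and $K_\ga$ is decreasing. If $\nu_k$ does not meet the conditions, we set $f_{k+1}:=f_k$ and $N_k:=N_{k-1}$.

Each coefficient is changed at most once. So $f_k$ tends to some $f\in\cF$ that satisfies the stated bound, and $f_k-f\to0$ in $C^1(\cD)$. Later changes do not affect the coefficients up to order $N_k$, hence $C^f_{N_k}=C^{f_{k+1}}_{N_k}$.

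Let $\nu$ be a measure of the list, supported in $\Lambda_f$ and of slope at most $b_0<1$. By Lemma~\ref{th:stable}, a change was made at every large $k$ with $\nu_k=\nu$. Apply Proposition~\ref{th:sub} to the corresponding sizes $N_k$, and let $\nu'$ be the restriction to $\Lambda_f$ of the resulting limit point. The prescribed zeros give $\nu'\ge\nu$. On the other hand, \eqref{eq:hartogs} and Lemma~\ref{th:stable} give
\[
-G_f\nu'(y_0)=u(y_0)\ge\liminf_k\big(-G_{f_k}\nu(y_0)-1/k\big)\ge-G_f\nu(y_0)>-\infty.
\]
So $G_f(\nu'-\nu)(y_0)=0$. Thus $\nu'=\nu$ on the component containing $y_0$, and on all of $\Lambda_f$ by symmetry. Hence $\nu\in\mathcal N$.

The limit points of a tight sequence form a compact set, so $\mathcal N$ is vaguely closed. Finally, let $\nu$ be any symmetric measure with compact support in $\Lambda_f$ and slope at most $b<1$. Move its mass by a distance $o(1)$ to finitely many rational points and round the masses down. This produces measures of the list that converge to $\nu$. By Harnack's inequality their potentials are at most $(1+o(1))G_f\nu$ near $X_f$, so they eventually belong to $\mathcal N$. Therefore $\nu\in\mathcal N$.\qed

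\section{Two choices of the seed}\label{sec:seeds}

\subsection{A small lake: proof of Theorem~\ref{th:unstable}}
It suffices to find seeds with $\kappa$ arbitrarily small and with coefficients within an arbitrarily small relative error of $K_0$. Indeed, the law given by Proposition~\ref{th:main} then satisfies the required inequalities. Take a closed disk in $\Lambda_f$ that does not meet the real axis. By \eqref{eq:lip}, any measure of small mass on it, added to its mirror image, has slope at most $1/2$ and so belongs to $\mathcal N$.

Choose $A$ with $K_0(n)\sim AK_\ga(n)$, and a large $n_0$. Let $F$ have coefficients $K_0(n)$ for $n<n_0$ and $AK_\ga(n)$ for $n\ge n_0$. Let $\zeta_0\in\partial\D$ maximize $\Im F$ on $\cD$. The maximum is positive, so $\zeta_0$ is not real. For large $M$ set $\lambda:=M^{-(1+\ga)/2}$ and
\begin{gather*}
\beta(z):=\frac1{1+M(1-z/\zeta_0)},\qquad E(z):=i\,(z/\zeta_0)^{n_0}\big(1-e^{8\beta(z)}\big),\\
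f_0(z):=F(z)+\lambda\big(E(z)+\overline{E(\overline z)}\big),\qquad y_0:=F(\zeta_0)+i\lambda.
\end{gather*}
Let $B$ be the disk with center $y_0$ and radius $e^4\lambda$. Since $f_0(1)$ is real, $\kappa\to0$ as $M\to\infty$.

For $|z|\le1+1/(2M)$ we have $|E(z)|\le C/(1+M|z-\zeta_0|)$. Cauchy's formula gives
\[
\lambda\,|[z^n]E|\le C\lambda\,\frac{\log M}M\,e^{-n/(4M)}\le C\,M^{(\ga-1)/2}(\log M)\,n^{-1-\ga}.
\]
Also $[z^n]E=0$ for $n<n_0$. So the coefficients of $f_0$ are those of $F$ times $1+o(1)$, uniformly in $n$.

To check (S2), choose $\sigma$ with $1/M\ll\sigma\ll\lambda$ and let $z\in\cD$. If $|z-\zeta_0|\le\sigma$, then
\begin{equation}\label{eq:bump}
(f_0(z)-y_0)/\lambda=-ie^{8\beta(z)}+o(1),
\end{equation}
and this is not zero because $\Re\beta\ge0$. If $|z-\overline{\zeta_0}|\le\sigma$, then $\Im f_0(z)<0$. For all other $z$ we have $\Im f_0(z)\le\Im F(\zeta_0)+o(\lambda)<\Im y_0$. Thus $y_0\notin f_0(\cD)$.

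With $z=\zeta_0(1-s/M)$, the left side of \eqref{eq:bump} tends to $-ie^{8/(1+s)}$, locally uniformly in $\Re s>0$. In this half plane $8/(1+s)$ takes every value of the segment $4+i[-\pi,\pi]$. By Hurwitz's theorem and compactness, $\partial B\subset f_0(\D)$ for large $M$.

It remains to arrange (S1). The function $\Im f_0'(e^{i\theta})$ is real analytic and unbounded on $(0,2\pi)$, so it has at most countably many zeros. Hence $f_0(z)+tz$ satisfies (S1) for all but countably many $t>0$. For small $t$ the other properties persist, since $K_0(1)>0$.\qed

\subsection{A single lake: proof of Theorem~\ref{th:exact}}
Fix $p\ge4$ with $p\notin\pi\mathbb Z$ and $12e^{-p}\le\gep$. Let
\[
f_0(z):=e^{pz}-1+A\hK_\ga(z),\qquad B:=\{|x+1|<1\},
\]
so that $\kappa\le4e^{-p}$. For $f\in\cF$ and $\zeta\in\partial\D\setminus\{1\}$ set $q(\zeta):=\zeta f'(\zeta)/(1+f(\zeta))$. We claim that the following hold if $A$ and $\eta$ are small.
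\begin{itemize}
\item[(a)] $-1\notin X_f$, and $f(\D)$ contains the annulus $1/e\le|x+1|\le e$.
\item[(b)] $q$ does not vanish. Moreover $\Re q>0$ where $|1+f|\ge e$, and $\Re q<0$ where $|1+f|\le1/e$.
\item[(c)] If $\zeta\ne\zeta'$ and $f(\zeta)=f(\zeta')\in\partial\Lambda_f$, then $q(\zeta)/q(\zeta')$ is not real.
\end{itemize}
Property (a) holds for $e^{pz}-1$ and is stable under uniform perturbations. For (b), as $A,\eta\to0$ we have
\[
q(\zeta)=p\zeta+o(1)+\frac{A\ga\zeta(1-\zeta)^{\ga-1}}{1+f(\zeta)}.
\]
The last term has positive real part on a fixed arc around $1$ and is $o(1)$ elsewhere. Since $\log|1+f(\zeta)|=p\Re\zeta+o(1)$, (b) follows.

The points in (c) lie on the left half circle, where $f\to e^{pz}-1$ in $C^1$. In particular $|\zeta-\zeta'|$ is bounded below. By compactness it is enough to check (c) for the limit function. There $\zeta'=\overline\zeta$ and $p\Im\zeta\in\pi\mathbb Z\setminus\{0\}$, so $\zeta\notin\{\pm1,\pm i\}$. Hence $q(\zeta)/q(\zeta')=\zeta^2$ is not real. The claim is proved, and in particular $f_0$ is a seed.

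Let $f$ and $K$ be given by Proposition~\ref{th:main}. The tail of $K$ is as required.

\emph{There is only one lake.} Start from $x\notin X_f$ with $|x+1|>e$ and move radially away from $-1$. Suppose that we meet $X_f$ for the first time at $f(\zeta)$, necessarily with $|\zeta|=1$. We cannot have $\zeta=1$, because $[0,f(1)]\subset X_f$. If $\zeta\ne1$, the points just before $f(\zeta)$ have coordinate $\xi=-t/q(\zeta)$ with $t>0$ small. They belong to $X_f$ by (b) and the proof of Lemma~\ref{th:barrier}(1), a contradiction. So $x$ is in the unbounded component. In the same way, a point $x\notin X_f$ with $|x+1|<1/e$ is joined to $-1$ by a segment that avoids $X_f$. Thus $\Lambda_f$ is the only lake.

\emph{Every admissible measure occurs.} Let $\nu$ be as in \eqref{eq:A}. Let $\nu'$ be its restriction to a symmetric compact subset of $\Lambda_f$, and set $v:=G_f\nu'$. Since $\Bal\nu'\le\mu$, the function $U-v$ is subharmonic near $\partial\Lambda_f$. We show that $\nu'$ has slope at most $1$. Only the points $\zeta\in T$ with $f(\zeta)\in\partial\Lambda_f$ need attention.

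Suppose that $f(\zeta)$ has a second preimage. By (c) and Lemma~\ref{th:barrier}(1), near $f(\zeta)$ the subharmonic function $v$ vanishes outside a sector of opening less than $\pi$. Comparison with the positive harmonic function of a slightly wider sector gives $v_\zeta=o(|\xi|)$.

Suppose instead that $\zeta$ is the only preimage. Then $\partial\Lambda_f$ is a $C^{1,\gamma}$ arc near $f(\zeta)$, and $v$ is $C^1$ up to this arc by Kellogg's theorem \cite[Ch.~II.4]{GM}. Hence $v_\zeta=b(\Re\xi)_++o(|\xi|)$ for some $b\ge0$. On $X_f$ the local inverse of $f$ is $z=\zeta(1+\xi+o(|\xi|))$, so $U=(\Re\xi)_-+o(|\xi|)$. The function $U-v$ vanishes at $\xi=0$, and its mean over $|\xi|=\rho$ is $(1-b)\rho/\pi+o(\rho)$. Subharmonicity forces $b\le1$.

Therefore $t\nu'\in\mathcal N$ for every $t\in(0,1)$, and $\nu\in\mathcal N$ because $\mathcal N$ is closed. As there is no other lake, Theorem~\ref{th:all} identifies the corresponding limit point as $\mu+\nu-\Bal\nu$. Finally, by \eqref{eq:lip}, $\mathcal N$ contains all symmetric measures of small mass on a fixed disk around $-1$. So $\mathcal A(K)$ is infinite dimensional.\qed

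\section{On the zeros at intermediate distance from the critical point}\label{sec:meso}

We prove Theorem~\ref{th:meso}. Write $r=r_N$, $m:=r^{-1/\ga}$ and $s:=s_N=N/m$. Define $\zeta$ by $e^{-h}=1-r\zeta$, so that $h/r=\zeta+o(1)$ for bounded $\zeta$. Set
\[
H_\zeta(z):=\frac r{1-\hK(z)-r\zeta},\qquad b:=H_{-1}=\sum_{j\ge0}\frac r{(1+r)^{j+1}}\,\hK^j.
\]
Then $[z^N]H_\zeta=re^hZ_{N,h}$, and
\begin{equation}\label{eq:resolvent}
H_\zeta=\frac b{1-(1+\zeta)b},\qquad\frac1{1-(1+\zeta)b}=1+(1+\zeta)H_\zeta.
\end{equation}
We mark with $\circ$ the same objects built from $K_\ga$. For $g=\sum_ng_nz^n$ let
\[
\|g\|_r:=\sum_n|g_n|+r\sup_nn^{1+\ga}|g_n|.
\]
Splitting a convolution at $n/2$ shows that $\|g\tilde g\|_r\le4\|g\|_r\|\tilde g\|_r$.

\begin{lemma}\label{th:bb}
$\|b-b^\circ\|_r\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
We use two known facts. The local limit theorem \cite[\S50]{GK} says that $j^{1/\ga}\bP(\tau_j=n)-g_\ga(n/j^{1/\ga})\to0$ as $j\to\infty$, uniformly in $n$, where the stable density $g_\ga$ is the same for $K$ and $K_\ga$. Doney's theorem \cite[Th.~A]{Do} says that $\bP(\tau_j=n)\sim jK(n)$, uniformly as $n/j^{1/\ga}\to\infty$.

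Let $d_j(n):=|\bP(\tau_j=n)-\bP(\tau^\circ_j=n)|$. Use the first fact for $n\le Lj^{1/\ga}$ and the second for larger $n$, and let $L\to\infty$. We find that $\delta_j:=\sum_nd_j(n)$ and $\gep_j:=j^{-1}\sup_nn^{1+\ga}d_j(n)$ are finite and tend to zero. Hence
\[
\|b-b^\circ\|_r\le\sum_{j\ge1}\frac r{(1+r)^{j+1}}\,(\delta_j+rj\gep_j)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{th:sectors}
Uniformly on compact subsets of the two open sectors indicated,
\begin{align}
m\,[z^N]H_\zeta&\sim c\,s^{-1-\ga}\zeta^{-2}&&\text{if }|\arg\zeta|>\ga\pi/2,\label{eq:out}\\
m\,|[z^N]H_\zeta|&=\exp\big(s\,(\Re\zeta^{1/\ga}+o(1))\big)&&\text{if }|\arg\zeta|<\ga\pi/2,\label{eq:in}
\end{align}
where $c$ is the constant in \eqref{eq:power}.
\end{lemma}

\begin{proof}
In the first case there is $\theta\in(\pi/2,\pi)$ such that $|(1-z)^\ga-r\zeta|\ge C^{-1}(|1-z|^\ga+r)$ for $|\arg(1-z)|\le\theta$. In this region
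\[
H^\circ_\zeta(z)=O\big(r|1-z|^{-\ga}\big),\qquad H_\zeta^\circ(z)=-\frac1\zeta-\frac{(1-z)^\ga}{r\zeta^2}+O\big(r^{-2}|1-z|^{2\ga}\big).
\]
Move the Cauchy contour to the rays $\arg(1-z)=\pm\theta$, on which $|z|\ge1+|\cos\theta|\,|1-z|$. For $n\ge2$ we obtain
\begin{equation}\label{eq:special}
[z^n]H_\zeta^\circ=O(rn^{\ga-1}),\qquad[z^n]H^\circ_\zeta=\frac{K_\ga(n)}{r\zeta^2}+O(r^{-2}n^{-1-2\ga}).
\end{equation}
The coefficients of order $0$ and $1$ are $O(r)$. Using the first estimate for $n\le m$ and the second for $n>m$ gives $\|H^\circ_\zeta\|_r\le C$, and in particular $\|b^\circ\|_r\le C$. By \eqref{eq:resolvent}, $1-(1+\zeta)b^\circ$ has an inverse of bounded norm. Lemma~\ref{th:bb} and a Neumann series then give $\|H_\zeta-H^\circ_\zeta\|_r\to0$. Since $r^{-1}N^{-\ga}=s^{-\ga}\to0$, \eqref{eq:out} follows from \eqref{eq:special}.

We turn to the second case. The identity $\hK-\hK_\ga=\sum_n(K(n)-K_\ga(n))(z^n-1)$ shows that $1-\hK(z)\sim(1-z)^\ga$ as $z\to1$ in $\cD$. By aperiodicity, $|1-\hK(z)|\ge C^{-1}|1-z|^\ga$ on $\cD$. Write $z=1-y/m$. Then $(1-\hK(z))/r=y^\ga+o(1)$ for bounded $y$ with $z\in\cD$. By Rouch\'e's theorem $H_\zeta$ has exactly one pole $z_\zeta$ in $\cD$, and
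\[
z_\zeta=1-\frac{\zeta^{1/\ga}+o(1)}m,\qquad\hK'(z_\zeta)\sim\ga\,rm\,\zeta^{1-1/\ga}.
\]
The same estimates give $|H_\zeta|+|b|\le C(1+m|1-z|)^{-\ga}$ on $\partial\D$. Fix an integer $k>1/\ga$ and write
\[
H_\zeta=\sum_{j=1}^k(1+\zeta)^{j-1}b^j+(1+\zeta)^kb^kH_\zeta.
\]
Since $\|b\|_r\le C$, the $N$-th coefficient of the sum is $O(r^{-1}N^{-1-\ga})=O(1/m)$. The last term has the same residue at $z_\zeta$ as $H_\zeta$, and its $L^1$ norm on $\partial\D$ is $O(1/m)$. Hence
\[
[z^N]H_\zeta=\frac r{\hK'(z_\zeta)}\,z_\zeta^{-N-1}+O(1/m).
\]
This gives \eqref{eq:in}, because $\Re\zeta^{1/\ga}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meso}]
Lemma~\ref{th:sectors} excludes zeros from compact sets that avoid the rays. Let $v_N(\zeta):=s^{-1}\log|m\,[z^N]H_\zeta|$, which is subharmonic on any fixed disk for large $N$. The coefficients of $b$ are non negative, so \eqref{eq:resolvent} gives $v_N(\zeta)\le v_N(M)$ for $|\zeta|\le M$. By \eqref{eq:in}, the sequence $(v_N)$ is locally uniformly bounded above.

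Lemma~\ref{th:sectors} and the compactness theorem of Section~\ref{sec:pot} now show that $v_N\to v$ in $L^1_{\rm loc}$. Here $v(\zeta)=\Re\zeta^{1/\ga}$ for $|\arg\zeta|<\ga\pi/2$, and $v=0$ elsewhere. The measure $\frac1{2\pi}\Delta v_N$ is $1/s$ times the counting measure of the zeros in the variable $\zeta$. Its limit $\frac1{2\pi}\Delta v$ is carried by the two rays, with density $t^{1/\ga-1}/(2\pi\ga)$ at distance $t$ from the origin. Since $h/r=\zeta+o(1)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.
\bibitem{De} B.~Derrida, \emph{The zeroes of the partition function of the random energy model}, Physica A 177 (1991), 31--37.
\bibitem{Do} R.~A.~Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields 107 (1997), 451--465.
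\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.
\bibitem{GG} G.~Giacomin and R.~L.~Greenblatt, \emph{The zeros of the partition function of the pinning model}, arXiv:2107.11804.
\bibitem{GK} B.~V.~Gnedenko and A.~N.~Kolmogorov, \emph{Limit distributions for sums of independent random variables}, Addison-Wesley, 1954.
\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{IPZ} C.~Itzykson, R.~B.~Pearson and J.-B.~Zuber, \emph{Distribution of zeros in Ising and gauge models}, Nuclear Phys. B 220 (1983), 415--433.
\bibitem{KM} Y.~Kafri and D.~Mukamel, \emph{Griffiths singularities in unbinding of strongly disordered polymers}, Phys. Rev. Lett. 91 (2003), 055502.
\bibitem{KS} A.~B.~J.~Kuijlaars and E.~B.~Saff, \emph{Asymptotic distribution of the zeros of Faber polynomials}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 437--447.
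\bibitem{MS} H.~N.~Mhaskar and E.~B.~Saff, \emph{The distribution of zeros of asymptotically extremal polynomials}, J. Approx. Theory 65 (1991), 279--300.
\bibitem{MD} E.~Mi\~na-D\'iaz, \emph{On the asymptotic behavior of Faber polynomials for domains with piecewise analytic boundary}, arXiv:0706.1806.
\bibitem{Oh} B.-G.~Oh, \emph{Zeros of the derivatives of Faber polynomials associated with a universal covering map}, arXiv:math/0401165.
\bibitem{SS} E.~B.~Saff and N.~Stylianopoulos, \emph{On the zeros of asymptotically extremal polynomial sequences in the plane}, arXiv:1409.0726.
\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.
\bibitem{So} A.~D.~Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. 13 (2004), 221--261.
\bibitem{Ul} J.~L.~Ullman, \emph{Studies in Faber polynomials I}, Trans. Amer. Math. Soc. 94 (1960), 515--528.
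\end{thebibliography}

\end{document}
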